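# Explicit q-Gauss congruences from one orbit count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gossow lifted every Gauss congruence on a ranked semigroup with finite decomposition to a $q$-Gauss congruence by three explicit formulae, and classified all lifts. We give a short proof of the full theorem. It uses Möbius inversion and one free group action, the finite-field analogue of the necklace proof of Fermat's little theorem.

## 1. The theorem

Let $S$ be a commutative semigroup with an additive map $\operatorname{rk}:S\to\mathbb Z_{\ge1}$. Assume that each $s\in S$ can be written as $s_1+\dots+s_k$ in only finitely many ways. We do not assume that $S$ is cancellative or torsion-free.

**Throughout, $n$ denotes $\operatorname{rk}s$.** A sum $\sum_{dt=s}$ runs over the finitely many pairs $(d,t)\in\mathbb Z_{\ge1}\times S$ with $dt=s$. Put $[m]_q=(q^m-1)/(q-1)$.

A sequence $(a_s)$ in $\mathbb Z$ is *Gauss*, and a sequence $(f_s)$ in $\mathbb Z[q]$ is *$q$-Gauss*, if for every $s$, respectively,
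$$
n\ \Big|\ \sum_{dt=s}\mu(d)a_t,
\qquad\qquad
[n]_q\ \Big|\ \sum_{dt=s}\mu(d)f_t(q^d).
$$
Setting $q=1$ in a $q$-Gauss sequence gives a Gauss sequence. By induction on rank, any integer sequence $(a_s)$ determines unique rational sequences $(b_s)$ and $(c_s)$ with
$$
a_s=\sum_{dt=s}\operatorname{rk}(t)\,b_t, \tag{1}
$$
$$
a_s=\sum_{k\ge1}\ \sum_{s_1+\dots+s_k=s}\operatorname{rk}(s_1)\,c_{s_1}\cdots c_{s_k}. \tag{2}
$$

For a set $X$, let $X^*$ be the semigroup of nonzero finitely supported functions $\alpha:X\to\mathbb Z_{\ge0}$, ranked by $|\alpha|=\sum_x\alpha(x)$. The $q$-multinomial coefficient is
$$
M_\alpha(q)=\frac{[\,|\alpha|\,]_q!}{\prod_x[\alpha(x)]_q!}.
$$
For $\alpha\in S^*$, put $\tau(\alpha)=\sum_t\alpha(t)\,t$. For integers $m,\lambda\ge0$, put
$$
\varepsilon_m=\begin{cases}-1&m\text{ odd},\\ q^{m/2}&m\text{ even},\end{cases}
\qquad
E_\lambda(m)=\sum_{\substack{m_1+\dots+m_\lambda=m\\ m_i\ge0}}\frac{[m]_q!}{[m_1]_q!\cdots[m_\lambda]_q!},
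\qquad
E_{-\lambda}(m)=\varepsilon_mE_\lambda(m).
$$
Thus $E_\lambda(0)=1$, and $E_0(m)=0$ for $m>0$. Gossow writes $[\exp_\lambda(m)]_q$ for $E_\lambda(m)$. Finally, the Ramanujan sum $\mu_j(d)$ is the sum of the $j$th powers of the primitive $d$th roots of unity.

**Theorem** (Gossow [3, §4.3]; Theorem 1.2 there for $S=\mathbb Z_{\ge1}$). *Let $(a_s)$ be Gauss. Then all $b_s$ and $c_s$ are integers, and each of*
$$
\begin{aligned}
A_s&=\frac1n\sum_{j=0}^{n-1}\Big(\sum_{dt=s}\mu_j(d)a_t\Big)q^j,\\
B_s&=\sum_{dt=s}b_t\,[\operatorname{rk}t]_{q^d},\\
C_s&=\sum_{\substack{\alpha\in S^*\\ \tau(\alpha)=s}}\frac{[n]_q}{[\,|\alpha|\,]_q}\,M_\alpha(q)\prod_tE_{c_t}(\alpha(t))
\end{aligned}
$$
*is a $q$-Gauss sequence with value $a_s$ at $q=1$. Let $(g_s)$ be any of the three. A sequence $(f_s)$ in $\mathbb Z[q]$ is $q$-Gauss with $f_s(1)=a_s$ for all $s$ if and only if $f_s\equiv g_s\pmod{q^n-1}$ for all $s$.*

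## 2. Previous work and what is new

Gorodetsky [2] introduced $q$-Gauss sequences for $S=\mathbb Z_{\ge1}$. He characterised them by their values at roots of unity and determined them modulo $[n]_q$. Narayan and Uday Kiran [4, §2.1] later reached this characterisation more directly by Möbius inversion, again for $S=\mathbb Z_{\ge1}$. Their argument shortens the route to $B_s$.

The hard formula is $C_s$, which is not even visibly a polynomial. The only proof of the full theorem that I know is Gossow's. It uses:

1. the root-of-unity criterion, extended to semigroups;
2. a cited theorem on replacing $\mu$ by other arithmetic functions, followed by a Fourier computation, for $A_s$;
3. a theorem on the weighted coefficients $[N]_qM_\alpha/[\,|\alpha|\,]_q$, proved from a cited divisibility theorem and a cited lemma on limits at roots of unity;
4. a pushforward lemma for morphisms of semigroups;
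5. a product lemma, to handle negative $c_t$.

**The new contribution is a proof that needs none of these five steps.** The idea is to divide $f_s$ by $q^n-1$ and discard polynomials. The $q$-Gauss condition then becomes an expansion in the fractions $1/(q^d-1)$ which does not involve the rank. The same division removes the factor $[n]_q$ from $C_s$. So only ordinary $q$-multinomial coefficients are needed, and one substitution proves both the polynomiality of $C_s$ and its congruence.

Both lemmas below are proved in full, and their ideas are known. Lemma 1 is a form of the inversion used in [3, 4]. Lemma 2 is the Singer-cycle orbit count of Drudge [1] for subspaces and of Reiner, Stanton and White [5, §§9–10] for flags. From [3] I keep the expansion of $E_{c_t}$ into $|c_t|$ colours and, in shortened form, the final induction showing $c_s\in\mathbb Z$.

We use one textbook fact about $q$-multinomials [6, §1.7]. Let $\gamma$ have nonzero entries $\gamma_1,\dots,\gamma_r$. Then $M_\gamma\in\mathbb Z[q]$, and for a prime power $Q$, the integer $M_\gamma(Q)$ counts the *flags of type $\gamma$*:
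$$
0=V_0\subset V_1\subset\dots\subset V_r=\mathbb F_Q^{\,|\gamma|},\qquad \dim V_i/V_{i-1}=\gamma_i.
$$

## 3. Two lemmas

For $F,G\in\mathbb Q(q)$, write $F\sim G$ if $F-G\in\mathbb Z[q]$. This relation is preserved by addition, by multiplication by an element of $\mathbb Z[q]$, and by $q\mapsto q^d$.

Möbius inversion says that, for families of rational functions,
$$
U_s(q)=\sum_{dt=s}V_t(q^d)\ \text{ for all }s
\iff
V_s(q)=\sum_{dt=s}\mu(d)U_t(q^d)\ \text{ for all }s,
$$
and likewise with $\sim$ in place of $=$. The usual proof works on $S$. Substituting either formula into the other gives a sum over triples $(d,e,u)$ with $(de)u=s$. Group it by $(de,u)$ and use $\sum_{d\mid m}\mu(d)=0$ for $m>1$.

**Lemma 1.** *A sequence $(f_s)$ in $\mathbb Q(q)$ lies in $\mathbb Z[q]$ and is $q$-Gauss if and only if there are integers $\ell_t$ such that*
$$
\frac{f_s}{q^n-1}\sim\sum_{dt=s}\frac{\ell_t}{q^d-1}\qquad\text{for all }s. \tag{3}
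$$
*In that case $f_s(1)=\sum_{dt=s}\operatorname{rk}(t)\,\ell_t$.*

*Proof.* Multiplied by $q^n-1$, relation (3) reads
$$
f_s\in\sum_{dt=s}\ell_t\,[\operatorname{rk}t]_{q^d}+(q^n-1)\mathbb Z[q]. \tag{4}
$$
So it implies $f_s\in\mathbb Z[q]$ and gives the stated value at $1$.

Put $h_s=\sum_{dt=s}\mu(d)f_t(q^d)$. By inversion, (3) is equivalent to $h_s/(q^n-1)\sim\ell_s/(q-1)$ for all $s$, that is, to
$$
h_s/[n]_q\in\ell_s+(q-1)\mathbb Z[q].
$$
Such an integer $\ell_s$ exists exactly when $h_s/[n]_q\in\mathbb Z[q]$. ∎

**Lemma 2.** *For any set $X$, the sequence $(M_\gamma)$ is $q$-Gauss on $X^*$.*

*Proof.* Put $k=|\gamma|$ and $h(q)=\sum_{d\beta=\gamma}\mu(d)M_\beta(q^d)$. Let $p$ be a prime, and consider the flags of type $\gamma$ in the $\mathbb F_p$-space $K=\mathbb F_{p^k}$.

For each flag, $\{x\in K: xV_i\subseteq V_i\text{ for all }i\}$ is a subring of $K$, hence a subfield $\mathbb F_{p^e}$. For $d\mid k$, the flags with $d\mid e$ are those made of $\mathbb F_{p^d}$-subspaces. There are $M_\beta(p^d)$ of them if $\gamma=d\beta$, and none if there is no such $\beta$. Therefore
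$$
h(p)=\sum_{\text{flags}}\ \sum_{d\mid e}\mu(d)=\#\{\text{flags with }e=1\}.
$$
The group $K^\times/\mathbb F_p^\times$ acts freely on these flags by multiplication, so its order $[k]_p$ divides $h(p)$.

Let $R\in\mathbb Z[q]$ be the remainder of $h$ on division by the monic polynomial $[k]_q$. For all large primes $p$ we have both $[k]_p\mid R(p)$ and $|R(p)|<[k]_p$. Hence $R=0$. ∎

## 4. Proof of the theorem

### Formula B and the classification

Inverting (1) gives $nb_s=\sum_{dt=s}\mu(d)a_t$, so $b_s\in\mathbb Z$. By Lemma 1 and the uniqueness in (1), a sequence $(f_s)$ is $q$-Gauss with values $a_s$ at $1$ exactly when (4) holds with $\ell=b$. This says that $f_s\equiv B_s\pmod{q^n-1}$ for all $s$.

So the theorem holds for $B$. The classification for $A$ and $C$ will follow once they are shown to be $q$-Gauss with values $a_s$ at $1$.

### Formula A

The sum $\sum_{d\mid m}\mu_j(d)$ is the sum of the $j$th powers of all $m$th roots of unity. It equals $m$ if $m\mid j$, and $0$ otherwise. Substituting (1), we find that for $0\le j<n$ the coefficient of $q^j$ in $A_s$ is
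$$
\sum_{mu=s}\frac{b_u}{m}\sum_{d\mid m}\mu_j(d)=\sum_{\substack{mu=s\\ m\mid j}}b_u.
$$
This is its coefficient in $B_s$. Both have degree less than $n$, so $A_s=B_s$.

### Formula C

We first let $(c_t)$ be an arbitrary integer sequence. We show that $(C_s)$ is $q$-Gauss and that $C_s(1)$ is the right side of (2).

Take $X=\{(t,i):t\in S,\ 1\le i\le|c_t|\}$. For $\gamma\in X^*$, put
$$
\bar\gamma(t)=\sum_i\gamma(t,i),\qquad
\tau(\gamma)=\tau(\bar\gamma),\qquad
w_\gamma=\prod_{t:\,c_t<0}\varepsilon_{\bar\gamma(t)}.
$$
Expand each $E_{c_t}(\alpha(t))$ in $C_s$ by its definition. The factorials $[\alpha(t)]_q!$ cancel, which gives the equality below. Lemmas 2 and 1 supply integers $\ell_\beta$, for $\beta\in X^*$, giving the second step:
$$
\frac{C_s}{q^n-1}
=\sum_{\tau(\gamma)=s}w_\gamma\,\frac{M_\gamma}{q^{|\gamma|}-1}
\ \sim\sum_{d\,\tau(\beta)=s}\frac{\ell_\beta\,w_{d\beta}}{q^d-1}. \tag{5}
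$$
All sums are finite by the hypothesis on $S$. If every $c_t\ge0$, then $w=1$ and (5) already has the form (3).

In general, only $w_{d\beta}$ modulo $q^d-1$ matters in (5). We have
$$
\varepsilon_{dm}\equiv\varepsilon_d^{\,m},\qquad \varepsilon_d^{\,2}\equiv1\pmod{q^d-1}.
$$
Indeed, for even $d$ the first relation is an equality and $\varepsilon_d^2=q^d$. For odd $d$, the polynomial $\varepsilon_{dm}$ is $-1$ when $m$ is odd and a power of $q^d$ when $m$ is even.

Call $\beta$ even or odd according to the parity of $\sum_{t:\,c_t<0}\bar\beta(t)$. Then $w_{d\beta}\equiv1$ for even $\beta$, and $w_{d\beta}\equiv\varepsilon_d$ for odd $\beta$. Let $u_t$ and $v_t$ be the sums of $\ell_\beta$ over the even and the odd $\beta$, respectively, with $\tau(\beta)=t$. Since
$$
\frac{1+\varepsilon_d}{q^d-1}=
\begin{cases}0&d\text{ odd},\\ 1/(q^{d/2}-1)&d\text{ even},\end{cases}
$$
relation (5) becomes
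$$
\frac{C_s}{q^n-1}\ \sim\ \sum_{dt=s}\frac{(u_t-v_t)+v_t(1+\varepsilon_d)}{q^d-1}
\ =\ \sum_{dt=s}\frac{u_t-v_t+\sum_{r:\,2r=t}v_r}{q^d-1}.
$$
This has the form (3). By Lemma 1, the $C_s$ are integer polynomials and form a $q$-Gauss sequence.

At $q=1$, the multinomial theorem gives $E_\lambda(m)=\lambda^m$ for every $\lambda\in\mathbb Z$, and $M_\alpha(1)$ counts the orderings of the multiset $\alpha$. Hence
$$
C_s(1)=\sum_{k\ge1}\ \sum_{s_1+\dots+s_k=s}\frac nk\,c_{s_1}\cdots c_{s_k}.
$$
Here $n/k$ is the average of $\operatorname{rk}s_1,\dots,\operatorname{rk}s_k$. By symmetry it may be replaced by $\operatorname{rk}s_1$, which gives the right side of (2).

It remains to check that the sequence $(c_t)$ attached to a Gauss sequence $(a_t)$ is integral. Fix $s$, and assume inductively that $c_t\in\mathbb Z$ whenever $\operatorname{rk}t<n$. Let $c'$ agree with $c$ in ranks below $n$ and vanish elsewhere. By what we have just proved, the sequence $a'$ obtained from $c'$ by (2) is Gauss. So $a-a'$ is Gauss. It vanishes in ranks below $n$ and equals $nc_s$ at $s$. Its congruence at $s$ therefore says that $c_s\in\mathbb Z$. ∎
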